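\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,cite,microtype}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Growing Moats Faster:\\ Exact Euclidean Matching of Random Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum weight perfect matching of points is dual to packing disks and moats. The best exact algorithm in the plane has taken roughly $n^{3/2}$ time since 1998, and no smaller exponent appears to be known even for random inputs. We find the exact minimum weight perfect matching of $n$ independent random points in a cube of any fixed dimension $d\ge2$ in expected time $\Ot(n^{1+1/(2d+1)})$. This is $\Ot(n^{6/5})$ in the plane, and the exponent tends to one as the dimension grows. The algorithm raises a penalty on unmatched points, recursively halving the range of penalties and keeping only the edges that can matter in the current range. A parity resampling argument shows that the points still unmatched at penalty $t$ are almost $t^2$ apart. The same method finds exact ground states of the two-dimensional Gaussian spin glass in expected time $\Ot(n^{6/5})$.
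\end{abstract}

\section{Introduction}

Given an even number of points, we wish to join them in pairs by segments of minimum total length. Any system of nonoverlapping disks centered at the points gives a lower bound on this length, the sum of its radii. Eppstein~\cite{Epp} showed how to maximize this sum in $O(n^{2-1/d})$ time in dimension $d$, by reducing it to bipartite matching. However, disks alone do not determine the optimal matching. To close the gap one must also surround odd sets of points by nested \emph{moats}, the geometric form of Edmonds' blossoms~\cite{Edm,JP}.

For data of bounded precision, bipartite matching can now be solved in almost linear time~\cite{CKL}. Weighted matching with moats has seen no similar progress. Varadarajan's $O(n^{3/2}\log^5n)$ algorithm~\cite{Var} is still the fastest in the plane. The exponent $3/2$ also appears in the separator algorithm for planar graphs~\cite{LT} and the scaling algorithms for sparse graphs~\cite{GT,DPS}. Random point sets are a standard benchmark, on which implementations handle millions of points~\cite{CR}, but we know of no exact algorithm with a better proven exponent for them. In this paper we give one.

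\begin{definition}
Fix $d\ge2$ and $\phi\ge1$. A \emph{random point set} consists of an even number $n$ of independent samples from a distribution on a $d$-dimensional cube whose density is within a factor of $\phi$ of uniform. We scale the cube to have volume $n$.
\end{definition}

\subsection{New results}

Our results are as follows.
\begin{itemize}
\item The exact minimum weight perfect matching of a random point set can be found in expected time $\Ot(n^{1+1/(2d+1)})$ (Theorem~\ref{thm:main}). This is $\Ot(n^{6/5})$ in the plane and $\Ot(n^{8/7})$ in three dimensions.
\item In any graph, we can follow the optimal matching as a penalty on unmatched vertices increases, at a cost governed by the number of nearly critical edges instead of the number of augmentations (Theorem~\ref{thm:sweep}). For random points, a unit increase in the penalty takes $\Ot(n)$ expected time.
\item In a random point set, the points left unmatched at penalty $t$ are at distance at least $t^2$ from each other, up to logarithmic factors (Lemma~\ref{lem:far}). Packing disks would give only $2t$.
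\item A ground state of the Edwards--Anderson spin glass with Gaussian couplings on an $n$-site square grid can be found in expected time $\Ot(n^{6/5})$ (Theorem~\ref{thm:spin}).
\end{itemize}
Our algorithms return an optimal answer on every input. Their time bounds are expectations over the input, and we do not improve the worst-case bound. As in~\cite{Epp}, arithmetic, comparisons and distance computations have unit cost. We also allow sampling a uniform real number. The notation $\Ot$ hides powers of $\log n$ and constants depending on $d$ and $\phi$.

\subsection{Related research}

Earlier probabilistic analyses of Euclidean matching concern partitioning heuristics that are only asymptotically optimal~\cite{DF,BMR}. Near-linear approximation schemes are known~\cite{Aro}. Maximum \emph{cardinality} matching in general graphs was recently solved in almost linear time~\cite{OAI}; that result does not cover weights, and we do not use it.

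We borrow several ideas. Tenacity is due to Micali and Vazirani~\cite{MV}, and the description of blossoms by the optimal values of vertex-deleted graphs to Cygan, Gabow and Sankowski~\cite{CGS}. Recursing on time intervals while contracting and deleting edges is a technique from offline minimum spanning trees~\cite{EppMST}. Our count of nearly critical edges is related to the smoothed analysis of successive shortest paths~\cite{BCMRR}. The separation of unmatched points is an analogue of the square-root bound on domain wall energies in disordered systems~\cite{AW}.

\section{Penalties and moats}

Let $G$ be a graph with real edge weights $w$, possibly with parallel edges. A vertex is \emph{exposed} by a matching that does not cover it. Given a penalty $p_v$ for each vertex, the cost of a matching $N$ is
\[
c_p(N)=w(N)+\sum_{v\text{ exposed by }N}p_v .
\]
We write $c_t$ when all penalties equal $t$, and $W_t(G)$ for the minimum of $c_t$.

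We use the standard primal-dual machinery~\cite{Edm,GMG}. A \emph{blossom} is an odd set $B$ formed by joining vertices or smaller blossoms with an odd cycle of edges, its \emph{cycle edges}. For each $u\in B$, the cycle edges of $B$ and its descendants contain a perfect matching of $B-u$ that has $(|A|-1)/2$ edges inside each blossom $A\subseteq B$. The current matching agrees with one of these inside $B$.

\begin{definition}
A \emph{state} consists of a matching $M$, a laminar family of blossoms with values $z_B\ge0$, and real vertex values $y_v$, such that the slack
\[
w(uv)-y_u-y_v+\sum_{B\ni u,v}z_B
\]
is nonnegative on all edges and zero on matched edges and cycle edges. It is \emph{optimal for $p$} if $y_v\le p_v$ for all $v$, with equality at exposed vertices. The \emph{depth} of a blossom $B$ is $\sum_{A\supseteq B}z_A$. The \emph{radius} of $v$ is $r_v=y_v-\frac12\sum_{B\ni v}z_B$.
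\end{definition}

Geometrically, $r_v$ is the radius of a disk and $z_B/2$ the width of a moat. Summing slacks shows that every matching $N$ satisfies
\begin{equation}\label{eq:dual}
w(N)-w(M)\ge y(V(N))-y(V(M)).
\end{equation}
In particular, the matching of a state that is optimal for $p$ minimizes $c_p$.

A \emph{search} grows alternating trees from some of the exposed vertices. It raises $y$ at unit rate on outer vertices and lowers it at unit rate on inner vertices. It changes $z$ at rate $+2$ on maximal outer blossoms and $-2$ on maximal inner blossoms, expanding an inner blossom when its value reaches zero. It runs for a prescribed duration or until it finds an augmenting path, and takes near-linear time in the size of the graph~\cite{GMG}. Equality holds in~\eqref{eq:dual} when $N$ is obtained by switching $M$ along that augmenting path, or along the search's even path from a root to an outer vertex.

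Starting from a state optimal for $t$, a search of duration $s$ from all exposed vertices gives a state optimal for $t+s$. The \emph{plain algorithm} runs such searches, augmenting and restarting whenever it finds a path. It uses one search per augmentation.

\begin{definition}
A change from one state to another is an \emph{$\eps$-move} if the new values satisfy $y'_v\ge y_v-\eps$ and $r'_v\ge\min(r_v,y_v-\eps)$ for every $v$.
\end{definition}

An $\eps$-move followed by an $\eps'$-move is an $(\eps+\eps')$-move. A search of duration $s$ is an $s$-move, because $r_v$ changes only while $v$ is in no blossom, and then $r_v=y_v$.

We can also \emph{lower} an exposed vertex $v$. As long as $v$ is in a maximal blossom $B$, decrease $y$ on $B$ at unit rate and $z_B$ at rate two, discarding $B$ when $z_B=0$. Once $v$ is in no blossom, decrease $y_v$ alone. No matched edge leaves the set being lowered, so we keep a valid state. Lowering by $s$ is an $s$-move.

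\begin{lemma}\label{lem:repair}
Suppose that the matching $M$ of a state minimizes $c_p$, that $y_v\ge p_v$ at exposed vertices, and that $y_v\le p_v+\Lambda$ at all vertices, where $\Lambda\ge0$. In near-linear time we can make the state optimal for $p$, keeping $M$, by a $2\Lambda$-move that raises no $y_v$ by more than $\Lambda$.
\end{lemma}

\begin{proof}
Lower each exposed vertex $v$ to $p_v$. These vertices are in different maximal blossoms, so this is a $\Lambda$-move. Attach to each covered vertex $v$ a new leaf of value $-\Lambda$, by an edge of weight $p_v$, and search from the new leaves for duration $\Lambda$.

Suppose an augmenting path appeared at time $s<\Lambda$. Augment along it and delete the leaves. By equality in~\eqref{eq:dual}, this changes $c_p$ by $2(s-\Lambda)$ if the path joins two new leaves, and by $s-\Lambda$ if it joins a new leaf to an originally exposed vertex. Both contradict the optimality of $M$. So the search runs to the end and leaves the originally exposed vertices unchanged. The leaves then have value zero and belong to no blossom, so their edges enforce $y_v\le p_v$. Delete the leaves.
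\end{proof}

\section{From penalty intervals to kernels}

Suppose that we have a state optimal for $t$, with matching $M$, and want one optimal for $t'=t+\tau$, where $\tau>0$. In this section we isolate the part of the graph where the matching can change.

\begin{definition}
Let $b_v(G,t)=W_t(G-v)+t-W_t(G)\ge0$ be the extra cost of forcing $v$ to be exposed. The \emph{tenacity} of an edge $uv$ is $\theta_{uv}(G,t)=w(uv)+b_u(G,t)+b_v(G,t)$. For the interval $I=[t,t']$, an edge is \emph{low} if $\theta_{uv}(G,t)\le2t'$, and a vertex is a \emph{seed} if $b_v(G,t)\le2\tau$.
\end{definition}

We omit the arguments when they are $(G,t)$. Some cheapest matching that exposes $v$ differs from $M$ only by one alternating path starting at $v$, since any other component of the symmetric difference can be undone without loss. This matching has either as many exposed vertices as $M$ or two more. Away from breakpoints the derivative of $b_v$ in $t$ is this difference, so \emph{$b_v$ is nondecreasing in $t$}.

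\subsection{Looking ahead}

Add a hub $h$ with $y_h=t$, joined to every vertex by an edge of weight $2t$. For each exposed vertex $v$, add a vertex $v'$ with $y_{v'}=-t$ and edges $hv'$ and $v'v$ of weight zero, and match $v'v$. This gives a state in which only $h$ is exposed. Search from $h$ for duration $\tau$; there can be no augmentation. Let $\hat y$ denote the final values. Let $Z=Z(G,I)$ be the set of vertices of $G$ that end up in a common blossom with $h$. No edge of $M$ leaves $Z$.

A matching of the enlarged graph that exposes only $v\in V(G)$ restricts to a matching $N$ of $G$ that exposes $v$, and its weight is $w(M)+c_t(N)-c_t(M)$. Every $N$ that exposes $v$ and differs from $M$ by one path starting at $v$ arises in this way. So~\eqref{eq:dual} and its equality case give
\begin{equation}\label{eq:hat}
\hat y_v\ge t'-b_v\quad\text{for all $v$, with equality for $v\in Z$.}
\end{equation}
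In particular, we know $b_v$ on $Z$.

\begin{lemma}\label{lem:Z}
The set $Z$ contains all exposed vertices of $G$, and all cycle edges with both ends in $Z$ are low. If no tenacity equals $2t'$ and no $b_v$ equals $2\tau$, then $Z$ is the union of those components of the graph of low edges that contain a seed.
\end{lemma}

\begin{proof}
If $v\notin Z$, the slack of $hv$ gives $\hat y_v\le t-\tau$, so $b_v\ge2\tau$ by~\eqref{eq:hat}. Exposed vertices have $b_v=0$ and therefore lie in $Z$. An edge $uv$ leaving $Z$ has $w(uv)\ge\hat y_u+\hat y_v$, so $\theta_{uv}\ge2t'$. In the absence of ties, then, $Z$ contains all seeds and no low edge leaves it.

A cycle edge $uv$ within $Z$ has $w(uv)\le\hat y_u+\hat y_v$, so it is low. The maximal blossom containing $h$ is connected by cycle edges. Hence every vertex of $Z$ is joined by low edges to a vertex $v$ that is incident to a cycle edge $hv$ or $v'v$. In the first case $2t\le t'+\hat y_v=2t'-b_v$, and in the second $b_v=0$. Either way $v$ is a seed.
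\end{proof}

Now lower $h$ until it is in no blossom, which lowers it by at most $\tau$, and delete the added vertices. Any blossom containing a vertex $v'$ also contained $h$, so what remains is a state $(M,y^\circ,z^\circ)$ of $G$. It is a $2\tau$-move away from the initial state. Each of its blossoms is inside $Z$ or disjoint from $Z$, we have $y^\circ=\hat y$ outside $Z$, and
\begin{equation}\label{eq:circ}
t-b_v\le y^\circ_v\le t'-b_v\qquad(v\in Z).
\end{equation}
Moreover, $y^\circ_v+b_v$ is constant on each blossom inside $Z$.

\subsection{The kernel}

Fix an integer $H\ge1$, which will be the depth of our recursion.

\begin{definition}
A blossom of $(M,y^\circ,z^\circ)$ inside $Z$ is \emph{deep} if its depth is at least $16H\tau$. The \emph{nodes} are the maximal deep blossoms and the remaining single vertices of $Z$. In each node $X$ choose a vertex $\beta_X$ maximizing $y^\circ$, and for $u\in X$ put
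\[
o_u=y^\circ_{\beta_X}-y^\circ_u=b_u-b_{\beta_X}\ge0 .
\]
The \emph{kernel} $K$ has the nodes as its vertices. For each low edge $uv$ between different nodes it has an edge of weight $w(uv)+o_u+o_v$.
\end{definition}

A matching of $K$ \emph{lifts} to $G$ as follows. Use $M$ outside $Z$. In each node $X$, use cycle edges to match all vertices except the endpoint of the edge covering $X$, or except $\beta_X$ if $X$ is exposed. The matching of $X-u$ by cycle edges has weight $o_u$ plus a constant depending only on $X$, and by summing slacks no perfect matching of $X-u$ is lighter. So lifting adds a fixed constant to the weight and preserves the number of exposed vertices.

Let $M_0$ be the image of $M$ in $K$. Its lift has the same cost as $M$, because exposed vertices have $b_v=0$ and hence $o_v=0$. Thus $M_0$ minimizes $c_t$ in $K$. With the values $y_X=y^\circ_{\beta_X}$ and the blossoms inside $Z$ that are not deep, it forms a state of $K$ in which every edge has the same slack as in $G$. We call this the \emph{inherited state}.

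\begin{lemma}\label{lem:window}
Every edge $uv$ that appears in the kernel has $|\theta_{uv}-2t|\le16H\tau$.
\end{lemma}

\begin{proof}
The edge is low, so $\theta_{uv}\le2t+2\tau$. It lies in no deep blossom, so its slack and~\eqref{eq:circ} give $w(uv)\ge y^\circ_u+y^\circ_v-16H\tau\ge2t-b_u-b_v-16H\tau$.
\end{proof}

A new state of the kernel must fit together with the rest of the graph. The next lemma allows us to make room for it.

\begin{lemma}\label{lem:fit}
Let $p_X=t'-b_{\beta_X}$. Any matching $M'$ of $K$ that minimizes $c_{t'}$ also minimizes $c_p$, and $p_X=t'$ at its exposed nodes.
\end{lemma}

\begin{proof}
Let $N$ be any matching of $K$. Each component of $N\triangle M_0$ contributes separately to $c_p(N)-c_p(M_0)$. Write $\Delta$ for its contribution to the weight. Recall that $p=t'$ at nodes exposed by $M_0$.

A path that covers an exposed node and uncovers a node $X$ contributes $\Delta-b_{\beta_X}$. This is nonnegative, because switching that path and lifting exposes $\beta_X$ at extra cost $\Delta$. A path that uncovers two nodes $X$ and $Y$ contributes $\Delta+p_X+p_Y$. This is nonnegative by~\eqref{eq:dual} for the inherited state, whose values are at most $p$ by~\eqref{eq:circ}.

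Undoing all paths of these two kinds gives a matching $N'$ that exposes only nodes exposed by $M_0$. Therefore
\[
c_p(N)\ge c_p(N')=c_{t'}(N')\ge c_{t'}(M')\ge c_p(M').
\]
Taking $N=M'$ forces equality in the last step, which proves the second claim.
\end{proof}

\section{The recursive sweep}

Let $2t_0$ be at most every edge weight, so that the empty matching with $y\equiv t_0$ is a state optimal for $t_0$. We advance to $t_0+R$ through $R$ unit intervals. The \emph{dyadic intervals} are these and the intervals obtained from them by halving up to $H$ times. On an interval of length $2^{-H}$ we use the plain algorithm. On a longer interval $[t,t']$ we perform the following steps.
\begin{enumerate}
\item Look ahead, and construct the kernel $K$ and its inherited state.
\item Make this state optimal for $t$, by Lemma~\ref{lem:repair} with $\Lambda=\tau$.
\item Set the values of isolated nodes to $t'$. If any other nodes exist, advance the graph that they form recursively through the first half of the interval and then through the second half.
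\item Make the resulting state optimal for the penalties of Lemma~\ref{lem:fit}, by Lemma~\ref{lem:repair} with $\Lambda=2\tau$.
\item Lift the matching and blossoms of $K$ to $G$, retaining $y^\circ$ and $z^\circ$ outside $Z$. If the value of node $X$ has changed by $\delta_X$ from the inherited state, add $\delta_X$ to $y^\circ_u$ for all $u\in X$. If $X$ is a blossom, choose $z_X$ so that its depth changes by $2\delta_X$, and keep the values of its descendants.
\end{enumerate}

\begin{lemma}\label{lem:correct}
A call on an interval of length $\tau=2^{j-H}$ returns a state optimal for $t'$. It makes an $(8j+1)\tau$-move and raises no $y_v$ by more than $\tau$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. The hypotheses for step~2 follow from~\eqref{eq:circ} and the optimality of $M_0$. Steps 2 and~3 each raise values by at most $\tau$, so afterwards $y_X\le p_X+2\tau$. With Lemma~\ref{lem:fit} this justifies step~4. Together, steps 2--4 make an $\eps$-move in $K$ with
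\[
\eps=2\tau+(8j-7)\tau+4\tau=(8j-1)\tau\le8H\tau .
\]

We check that step~5 produces a state. Let $X$ be a deep node, of old depth $\zeta$ and final radius $r'_X$ in $K$. Its new value is $z_X=\zeta+2(r'_X-y^\circ_{\beta_X})$. If $r'_X$ is at least the inherited radius, then $z_X\ge z^\circ_X\ge0$. Otherwise $r'_X\ge y^\circ_{\beta_X}-\eps$, and $z_X\ge\zeta-2\eps\ge0$.

Edges inside a node or outside $Z$ keep their slacks, and kernel edges have their slacks from $K$. By step~4, the new value of a vertex $u$ in a node $X$ is at most $p_X-o_u=t'-b_u=\hat y_u$. So edges between nodes that are not low have nonnegative slack. So do edges leaving $Z$, which had nonnegative slack under $\hat y$ and were in no blossom.

All new values are at most $\hat y_v\le y_v+\tau\le t'$, and exposed vertices have value $t'$ by Lemma~\ref{lem:fit}. So the state is optimal for $t'$. Finally, radii inside deep nodes have not changed from $(M,y^\circ,z^\circ)$. The new state is therefore an $\eps$-move from that state, and an $(\eps+2\tau)$-move from the initial one.
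\end{proof}

Correctness needed no assumption on the weights. For the time analysis we exclude ties.

\begin{definition}
The input is \emph{generic} if distinct matchings have distinct weights, and an integer combination of edge weights can equal $kt_0+q$, for an integer $k$ and a rational $q$, only when $k=q=0$.
\end{definition}

Kernels of generic inputs are generic, since each $o_u$ is a difference of weights of two matchings. In a generic input, optimal matchings at the endpoints of dyadic intervals are unique, and the ties excluded in Lemma~\ref{lem:Z} do not occur. Thus $Z(G,I)$ does not depend on the state used to compute it.

Lemma~\ref{lem:window} measures tenacity in the graph of the current call, which is itself an iterated kernel. We now show that it may be measured in the original graph instead.

\begin{lemma}\label{lem:same}
Let $K$ be the kernel of a generic graph $G$ for a dyadic interval $I$.
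\begin{enumerate}
\item[(a)] For each endpoint $s\in I$ of a dyadic interval, the optimal matching of $G$ for $s$ is the lift of the optimal matching of $K$ for $s$.
\item[(b)] If $J=[s,s']\subseteq I$ is dyadic and $X\in Z(K,J)$, then $X\subseteq Z(G,J)$, and $b_u(G,s)=b_X(K,s)+o_u$ for all $u\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Depths change at rate at most two during a search. So each deep blossom was already present in the initial state, with depth greater than $2\tau$. It therefore survives if we run the plain algorithm on $G$ from $t$ to $s$ and then look ahead to $s'$.

(a) Let $M_s$ be the matching that the plain algorithm reaches. It covers every vertex that $M$ covers, so by uniqueness $M_s\triangle M$ consists of augmenting paths, each adding weight $\Delta\le2s$. For an edge $uv$ of such a path, switching a part of the path at one end exposes $u$, and switching a part at the other end exposes $v$. The two weight changes sum to $\Delta-w(uv)$. Hence $\theta_{uv}\le\Delta\le2t'$, and the edge is low. The ends of the path are seeds, so the path lies in $Z(G,I)$. Since deep blossoms survive, $M_s$ has $(|X|-1)/2$ edges inside each node $X$. So its image is a matching of $K$ whose lift costs no more than $M_s$, and (a) follows.

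(b) Lifting a matching that exposes $X$, with $u$ exposed in place of $\beta_X$, shows by (a) that $b_u(G,s)\le b_X(K,s)+o_u$ for every node $X$ and every $u\in X$. So for the interval $J$, a seed of $K$ contains a seed of $G$, and a low edge of $K$ is low in $G$. Each node survives the look-ahead, so it is inside $Z(G,J)$ or disjoint from it. Lemma~\ref{lem:Z} now gives $X\subseteq Z(G,J)$ whenever $X\in Z(K,J)$.

Because $b_v$ is nondecreasing, low edges and seeds of $G$ for $J$ are also low edges and seeds for $I$. In particular $Z(G,J)\subseteq Z(G,I)$. For $u\in X$, rematch the hub's maximal blossom in the look-ahead for $J$, using cycle edges, so as to expose $u$. Restricted to $G$, this gives a matching $N$ of cost $W_s(G)+b_u(G,s)$. It differs from $M_s$ only in low edges within $Z(G,I)$, and it has $(|Y|-1)/2$ edges inside each node $Y$. Its image in $K$ therefore exposes $X$ and has a lift of cost at most $c_s(N)-o_u$. This is the reverse inequality.
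\end{proof}

\begin{theorem}\label{thm:sweep}
Let $G$ have $n$ vertices and $m$ edges. For a dyadic interval $I=[t,t+\tau]$, let $k(I)$ be the number of edges with $|\theta_e(G,t)-2t|\le16H\tau$. The sweep computes a state optimal for $t_0+R$. If the input is generic, and the optimal matching grows by at most one edge over each dyadic interval of length $2^{-H}$, it takes time
\[
\Ot\Bigl(R(m+n)+\sum_I k(I)\Bigr).
\]
Without the condition on growth, it takes additional time $\Ot(n(m+n))$.
\end{theorem}

\begin{proof}
Correctness is Lemma~\ref{lem:correct}. Consider an edge of the kernel built for $I$. Its ends lie in the set $Z$ of the current graph. Applying Lemma~\ref{lem:same}(b) at each enclosing call shows that its tenacity at $t$ is the same in the current graph as in $G$. (Discarding isolated nodes has no effect on the other nodes.) By Lemma~\ref{lem:window}, the kernel has at most $k(I)$ edges.

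Apart from its recursive calls and its augmentations, each call takes near-linear time in the size of its graph. This size is $m+n$ at the top level and $O(k(I))$ for a child of $I$. Augmentations occur only at the bottom level and cost one search each. By Lemma~\ref{lem:same}(a), their number in a bottom call equals the growth of the optimal matching of $G$ over its interval. In particular there are at most $n/2$ in all.
\end{proof}

\section{Euclidean speedup}

We now turn to random point sets. Divide the cube into congruent cubical \emph{cells} of volume between $A\log n$ and $2^dA\log n$, for a sufficiently large constant $A$. We will sometimes replace the sample by the Poisson process $\Pi$ whose intensity is $n$ times the sampling density. This process has exactly $n$ points with probability $\Theta(n^{-1/2})$, and is then distributed as the sample. So failure probabilities transfer with a loss of $O(\sqrt n)$.

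\subsection{The graph of short edges}

\begin{definition}
A point is \emph{lonely} if all other points are at distance at least one from it. A point set is \emph{regular} if every cell contains a lonely point and at most $\log^2n$ points in all.
\end{definition}

Each cell contains $\Omega(A\log n)$ disjoint cubes of side three. Independently and with constant probability, each of these contains exactly one point of $\Pi$, lying in its central unit cube. Together with a Chernoff bound, this shows that the sample is regular with probability $1-O(n^{-4})$.

Let $a$ be the diameter of a cell, let $D=2(a+1)^2$, and let $G$ be the graph that joins points at distance at most $D$. Using the cells, we can test regularity in $\Ot(n)$ time and, if it holds, construct $G$ in the same time.

\begin{lemma}\label{lem:short}
For a regular point set, $G$ contains every minimum weight perfect matching of the complete graph, and every matching of the complete graph that is optimal for a uniform penalty.
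\end{lemma}

\begin{proof}
Suppose that such a matching has an edge $pq$ of length $2\ell>D$. Let $c$ be a lonely point within distance $a$ of its midpoint. If $c$ is exposed, replacing $pq$ by $pc$ is an improvement. Otherwise let $c'$ be its mate, at distance $x\ge1$. By the parallelogram law and the Cauchy--Schwarz inequality, the average weight of the two other pairings of these four points is at most
\[
\sqrt{\ell^2+a^2}+\sqrt{\ell^2+(a+x)^2}\le2\sqrt{\ell^2+(a+1)^2}+x-1\le2\ell+\frac{(a+1)^2}{\ell}+x-1 .
\]
This is less than $2\ell+x$, so again there is an improvement.
\end{proof}

We apply the sweep to $G$ with $H=\lceil4\log_2n\rceil$ and with $t_0$ uniformly random in $[-1,0]$. The input is generic with probability one. Indeed, a nontrivial integer combination of distances is real-analytic on the connected space of configurations of distinct points. It is nonconstant, because each distance is the only one that is singular when its two points meet. So it almost surely avoids all rational values.

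\subsection{Nearly critical edges}

Distances between random points are not independent, and moving a point may have almost no effect on a tenacity when its incident edges are nearly collinear. We overcome this by choosing between two points to move.

\begin{lemma}\label{lem:anti}
Let $t$ be uniformly distributed in a unit interval, independently of the points, and let $\eps\ge2^{-H}$. The expected number of edges of $G$ with $|\theta_e(G,t)-2t|\le\eps$ is $\Ot(n\eps)$.
\end{lemma}

\begin{proof}
As $G$ has $\Ot(n)$ edges in expectation, assume $\eps\le1$. For an edge $uv$ put
\[
\kappa=\theta_{uv}-2t=w(uv)+W_t(G-u)+W_t(G-v)-2W_t(G).
\]
Let $M_u$, $M_v$ and $M$ be the optimal matchings of these three graphs, which are almost surely unique. Give each edge its coefficient in the formal sum $uv+M_u+M_v-2M$, and call the graph of edges with nonzero coefficient the \emph{support}. The differences $M_u\triangle M$ and $M_v\triangle M$ are paths, possibly trivial, starting at $u$ and $v$. They give a shared edge the same sign, and $uv$ has coefficient $\pm1$. So the support is the union of $uv$ and the two paths. It is connected and has maximum degree at most three.

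Suppose first that the support is a complete graph. It then has at most four vertices, and $\kappa$ is a combination of their distances plus $ct$. Each path contributes $-1$ to $c$ if it ends at a vertex exposed by $M$, and $+1$ otherwise. If $c=0$, the exposed end belongs to only one of the paths and has degree one in the support, while the support has at least three vertices. This is impossible in a complete graph. So $|c|=2$, and for each choice of vertices and coefficients the probability over $t$ that $|\kappa|\le\eps$ is at most $\eps$. The expected number of choices is $\Ot(n)$.

Otherwise, the support has two nonadjacent vertices $x$ and $x'$ within two steps of $u$. A \emph{pattern} lists the indices of $u,v,x,x'$ and of the mates, if any, of $x$ and $x'$ in the three matchings. For each of the three graphs $F$ that contains $x$, the value $W_t(F)$ equals $|x-q|+W_t(F-x-q)$ if $x$ has mate $q$, and $t+W_t(F-x)$ if it has none. So whenever a given pattern occurs,
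\[
\kappa=g(x)+C,\qquad g(x)=\sum_q c_q|x-q| .
\]
Here the $c_q$ are the coefficients of the support edges at $x$, and $C$ is a function, determined by the pattern, of $t$ and the points other than $x$. Define $g'$ in the same way for $x'$. It does not involve $x$.

The gradients $\nabla g(x)$ and $\nabla g'(x')$ have norm at most four. Name the two points so that the first norm is the larger, and let $\eta$ be the least number $2^i\eps$, with $i\ge0$, that bounds it. There are $O(\log n)$ possible values of $\eta$. Fix $\eta$ and a pattern naming $k$ distinct points. All these points must lie within $5D$ of $x'$. We integrate over them in turn.

First fix everything except $x$. If $\eta>\eps$, some partial derivative of $g$ at $x$ has absolute value at least $\eta/(2\sqrt d)$. On each line parallel to the corresponding axis this condition defines $O(1)$ intervals, since it is semialgebraic of bounded complexity. Within each interval, $|g+C|\le\eps$ holds on a set of length $O(\eps/\eta)$. So $x$ is confined to volume $O(D^{d-1}\eps/\eta)$, which has probability $\Ot(\eps/(\eta n))$. If $\eta=\eps$, the same probability bound follows from $|x-x'|\le5D$.

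Next let $q$ be a neighbor of $x'$ in the support, so $q\ne x$. Given the remaining points, the condition $|\nabla g'(x')|\le\eta$ confines the unit vector from $q$ to $x'$ to a ball of radius $\eta$. As $d\ge2$, this has probability $\Ot(\eta/n)$. Each other named point, apart from $x'$, contributes a factor $\Ot(1/n)$. The product is $\Ot(\eps n^{1-k})$. There are $O(n^k)$ patterns with $k\le10$ points, and summing proves the lemma.
\end{proof}

\begin{lemma}\label{lem:advance}
The expected time spent by the sweep on regular inputs, in reaching $t_0+R$, is $\Ot(nR)$.
\end{lemma}

\begin{proof}
There are $R/\tau$ dyadic intervals of each length $\tau$, and each has $\mathbb E\,k(I)=\Ot(n\tau)$ by Lemma~\ref{lem:anti}. It remains to check the growth condition of Theorem~\ref{thm:sweep}.

Let $w_i(G)$ be the minimum weight of a matching with $i$ edges. The $i$th augmentation of the plain algorithm occurs at penalty $(w_i-w_{i-1})/2$. If the condition fails, then $0\le w_{i+1}-2w_i+w_{i-1}\le2^{1-H}$ for some $i$. Let $x$ be a point first covered by augmentation $i+1$, and $q$ its mate at that time. This second difference equals
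\[
|x-q|+w_i(G-x-q)-2w_i(G-x)+w_{i-1}(G-x).
\]
For fixed indices, $x$ is thus confined to a spherical shell of thickness $2^{1-H}$ and radius at most $D$. The total probability is $\Ot(n^22^{-H})=\Ot(n^{-2})$, and the additional time in this event is $\Ot(n^2)$.
\end{proof}

\subsection{Unmatched points are far apart}

Two points exposed at penalty $t$ are at distance at least $2t$, or else we could match them to each other. Randomness forces a much greater separation. The reason is that transporting an unmatched point through a row of cells changes only the parities of the cells' populations, and these parities are random.

\begin{lemma}\label{lem:far}
Fix $t>0$. With probability $1-O(n^{-4})$, whenever two points at distance $\ell$ are exposed by a matching of the complete graph that is optimal for $t$, we have $t^2=O((1+\ell)\log^8n)$.
\end{lemma}

\begin{proof}
Write $W(S)$ for the optimal cost, with penalty $t$, in the complete graph on $S$. Moving one point changes $W$ by at most the distance moved. Inserting or deleting a pair $x,x'$ changes $W$ by at most $|x-x'|$. Indeed, an inserted pair can be matched together. When a pair is deleted, two former mates can be matched to each other, using the triangle inequality, and a single former mate can take over the penalty of the deleted exposed point.

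For each pair of cells fix a \emph{tube}, a shortest sequence $Q_1,\dots,Q_k$ of adjacent cells joining them. Cells containing points at distance $\ell$ have $k=O(1+\ell)$. Consider one tube, and condition on the Poisson process $\Pi$ outside it.

Generate points inside the tube as follows. For each cell draw two independent Poisson configurations, one conditioned to have even size and one to have odd size, and both conditioned to have at most $\log^2n$ points. Draw independent fair bits $\xi_1,\dots,\xi_k$, put $\xi_0=0$, and use in $Q_i$ the configuration of parity $\xi_{i-1}+\xi_i$. A Poisson variable of mean $\lambda$ is even with probability $(1+e^{-2\lambda})/2$. So for large $A$ this procedure is within total variation distance $O(n^{-10})$ of the true distribution.

Fix also the total parity $\xi_k$. Then $W$ is a function of $3k-1$ independent variables. Changing one of them alters at most two adjacent cells and preserves the parity of their combined population. The alteration can be made by inserting and deleting $O(\log^2n)$ pairs and moving at most one point, so it changes $W$ by at most $c=O(\log^{5/2}n)$. By the bounded differences inequality~\cite{BLM}, $W$ deviates from its conditional mean by more than $\Delta$ with probability at most $2\exp(-2\Delta^2/(3kc^2))$. Take $\Delta=\sqrt k\log^4n$.

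Call a configuration \emph{atypical} for the tube if its value $W$ differs by more than $\Delta$ from this conditional mean. The mean depends only on the points outside the tube and the parity of the number inside. We have shown that $\Pi$ is atypical for a given tube with probability $O(n^{-10})$.

The Mecke equation~\cite{LP} states that, for a Poisson process with intensity measure $\mu$ and nonnegative measurable $f$,
\[
\mathbb E\sum_{u\ne v\in\Pi}f(u,v,\Pi\setminus\{u,v\})=\iint\mathbb E f(u,v,\Pi)\,d\mu(u)\,d\mu(v).
\]
So with probability $1-O(n^{-8})$, for every pair $u,v\in\Pi$, neither $\Pi$ nor $\Pi\setminus\{u,v\}$ is atypical for the tube joining their cells. These two configurations agree outside the tube and have the same parity inside it. Their values therefore differ by at most $2\Delta$. If $u$ and $v$ are exposed by an optimal matching, their values differ by at least $2t$. Hence $t\le\Delta$. Transferring from $\Pi$ to the sample completes the proof.
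\end{proof}

\subsection{Optimal matchings of random points}

\begin{theorem}\label{thm:main}
For every fixed $d\ge2$ there is an algorithm that always finds a Euclidean minimum weight perfect matching, and whose expected time on a random set of $n$ points in dimension $d$ is $\Ot(n^{1+1/(2d+1)})$.
\end{theorem}

\begin{proof}
If the input is not regular, run the plain algorithm on the complete graph. This takes $\Ot(n^3)$ time and happens with probability $O(n^{-4})$.

Otherwise build $G$ and sweep to $t=t_0+R$, where $R=\lceil n^{1/(2d+1)}\rceil$. By Lemma~\ref{lem:advance} this contributes $\Ot(nR)$ to the expected time. Then continue with the plain algorithm until no point is exposed. By Lemma~\ref{lem:short}, the result is optimal in the complete graph, and so is the matching reached by the sweep for penalty $t$.

By Lemma~\ref{lem:far}, except with probability $O(n^{-4})$, the points exposed after the sweep are at pairwise distance $\Omega(R^2/\log^8n)$. By packing there are $\Ot(n/R^{2d})=\Ot(R)$ of them. Each remaining augmentation takes $\Ot(n)$ time, for a total of $\Ot(nR)$. The exceptional event costs only $\Ot(n^2)$.
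\end{proof}

\section{Spin glass ground states}

In the Edwards--Anderson model, the edges of a $\sqrt n\times\sqrt n$ grid carry independent standard Gaussian couplings $J_{ij}$. A \emph{ground state} is a choice of signs $\sigma_i$ that minimizes $-\sum J_{ij}\sigma_i\sigma_j$. Equivalently, it is a cut, possibly empty, of minimum total coupling. Matching and separators find one in $O(n^{3/2}\log n)$ time~\cite{SWK}.

\begin{theorem}\label{thm:spin}
A ground state can be found in expected time $\Ot(n^{6/5})$.
\end{theorem}

\begin{proof}
We use Fisher's reduction~\cite{Fis}. Triangulate the grid with edges of coupling zero, using a fan in the outer face, and let $\Gamma$ be the dual cubic graph. The complements of cuts correspond to the edge sets of $\Gamma$ that have odd degree at every vertex. Form $G$ by replacing each vertex of $\Gamma$ by a triangle, and call the old edges \emph{links}. The edge sets just described are exactly the sets of links in perfect matchings of $G$. Give each link its negated coupling as weight, and each triangle edge weight zero. Minimum weight perfect matchings then correspond to ground states.

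Now choose independent uniform $g_v\in[0,1]$ for the vertices of $G$, and add $g_u+g_v$ to the weight of every edge $uv$. This shifts the weights of all perfect matchings equally. If some coupling exceeds $\log n$ in absolute value, an event of negligible probability, use the plain algorithm. Otherwise choose $t_0$ uniformly in $[-\log n-1,-\log n]$, sweep with $H=\lceil4\log_2n\rceil$ to a penalty $t=\Theta(n^{1/5})$, and finish with the plain algorithm.

The triangles arising from one face of the grid form a \emph{block}, a tree of triangles. The \emph{variables} of a block are its values $g_v$ and the couplings around its face. A block has no even cycle, so two distinct matchings differ in a covered vertex or in a link dual to a grid edge. It follows that the input is almost surely generic.

We next prove the analogue of Lemma~\ref{lem:anti}. Define $\kappa$ and the support of an edge $uv$ as before. As a function of any single variable, $\kappa$ has at most four linear pieces, with integer slopes. So the probability that $|\kappa|\le\eps$ and the slope in that variable is nonzero is $O(\eps)$. Some variable of the block of $u$ always has nonzero slope. If the support leaves the block, take the coupling of a link by which it leaves. If not, take $g_x$, where $x$ is the far end of the path $M_u\triangle M$. Its slope is $\pm1$, or $\pm2$ when both paths end at $x$. Inner blocks have constant size and the outer block has size $O(\sqrt n)$. Summing over edges and variables, the expected number of edges with $|\kappa|\le\eps$ is $O(n\eps)$. The growth condition is handled as in Lemma~\ref{lem:advance}, varying $g_x$ instead of moving $x$. So the sweep takes expected time $\Ot(n^{6/5})$.

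It remains to count the exposed vertices at penalty $t$. Since $t>1$, no triangle has two of them. Call a vertex of $\Gamma$ a \emph{defect} if its triangle has one. Fix in advance a shortest path for each pair of vertices of $\Gamma$. Let $P$, of length $\ell$, be the path from a defect to its nearest other defect. It passes through no third defect. Toggle the links of $P$ in the matching and rematch its triangles, which covers both exposed vertices. If $W^P_t$ denotes the optimal cost after negating the couplings on $P$, this new matching shows that
\[
W^P_t\le W_t+\sum_{e\in P}J_e+2-2t .
\]

A $\lambda$-Lipschitz function of independent standard Gaussians deviates from its mean by more than $s$ with probability at most $2e^{-s^2/(2\lambda^2)}$~\cite{BLM}. For a fixed path, condition on all variables except its couplings. Then $W_t$ and $W^P_t$ are $\sqrt\ell$-Lipschitz functions of these couplings with the same mean. So with probability $1-O(n^{-4})$, for all the fixed paths, both $|W_t-W^P_t|$ and $|\sum_{e\in P}J_e|$ are $O(\sqrt{\ell\log n})$. Defects are therefore at distance $\Omega(t^2/\log n)$ from each other. A ball of radius $r\le\sqrt n$ in $\Gamma$ has $\Omega(r^2)$ vertices, so there are $\Ot(n/t^4)=\Ot(n^{1/5})$ defects. The plain algorithm removes them in $\Ot(n^{6/5})$ time.
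\end{proof}

In both theorems, the only obstacle to near-linear time is the number of vertices that stay exposed at large penalties. If their expected number is $n^{o(1)}$ at some penalty $n^{o(1)}$, then stopping the sweep there gives expected time $n^{1+o(1)}$. We have not proved this. We leave it open, together with the problem of beating the exponent $3/2$ for exact matching of worst-case points in the plane.

{\small
\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} 130:489--528, 1990.

\bibitem{Aro} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45:753--782, 1998.

\bibitem{BMR} M.~Bl\"aser, B.~Manthey, and B.~V.~R. Rao. Smoothed analysis of partitioning algorithms for Euclidean functionals. \emph{Algorithmica} 66:397--418, 2013.

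\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.

\bibitem{BCMRR} T.~Brunsch, K.~Cornelissen, B.~Manthey, H.~R\"oglin, and C.~R\"osner. Smoothed analysis of the successive shortest path algorithm. \emph{SIAM J. Comput.} 44:1798--1819, 2015.

\bibitem{CKL} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{Proc. 63rd FOCS}, 2022.

\bibitem{CR} W.~Cook and A.~Rohe. Computing minimum-weight perfect matchings. \emph{INFORMS J. Comput.} 11:138--148, 1999.

\bibitem{CGS} M.~Cygan, H.~N. Gabow, and P.~Sankowski. Algorithmic applications of Baur--Strassen's theorem: shortest cycles, diameter, and matchings. \emph{J. ACM} 62, 2015.

\bibitem{DPS} R.~Duan, S.~Pettie, and H.-H. Su. Scaling algorithms for weighted matching in general graphs. \emph{ACM Trans. Algorithms} 14, 2018.

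\bibitem{DF} M.~E. Dyer and A.~M. Frieze. A partitioning algorithm for minimum weighted Euclidean matching. \emph{Inform. Process. Lett.} 18:59--62, 1984.

\bibitem{Edm} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards} 69B:125--130, 1965.

\bibitem{EppMST} D.~Eppstein. Offline algorithms for dynamic minimum spanning tree problems. \emph{J. Algorithms} 17:237--250, 1994.

\bibitem{Epp} D.~Eppstein. Maximizing the sum of radii of disjoint balls or disks. arXiv:1607.02184, 2016.

\bibitem{Fis} M.~E. Fisher. On the dimer solution of planar Ising models. \emph{J. Math. Phys.} 7:1776--1781, 1966.

\bibitem{GT} H.~N. Gabow and R.~E. Tarjan. Faster scaling algorithms for general graph-matching problems. \emph{J. ACM} 38:815--853, 1991.

\bibitem{GMG} Z.~Galil, S.~Micali, and H.~N. Gabow. An $O(EV\log V)$ algorithm for finding a maximal weighted matching in general graphs. \emph{SIAM J. Comput.} 15:120--130, 1986.

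\bibitem{JP} M.~J\"unger and W.~Pulleyblank. New primal and dual matching heuristics. \emph{Algorithmica} 13:357--380, 1995.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge Univ. Press, 2017.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9:615--627, 1980.

\bibitem{MV} S.~Micali and V.~V. Vazirani. An $O(\sqrt{|V|}\cdot|E|)$ algorithm for finding maximum matching in general graphs. \emph{Proc. 21st FOCS}, pp.~17--27, 1980.

\bibitem{OAI} OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, github.com/openai/math, 2026.

\bibitem{SWK} W.-K. Shih, S.~Wu, and Y.~S. Kuo. Unifying maximum cut and minimum cut of a planar graph. \emph{IEEE Trans. Comput.} 39:694--697, 1990.

\bibitem{Var} K.~R. Varadarajan. A divide-and-conquer algorithm for min-cost perfect matching in the plane. \emph{Proc. 39th FOCS}, 1998.

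\end{thebibliography}}

\end{document}
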